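# Quenched Thin Fisher Zeroes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dolan, Janke, Johnston and Stathakopoulos predicted the Fisher zeroes of the Potts model on "thin" random graphs by matching saddle points of the graph-averaged partition function. We prove that their curve governs individual graphs. For every degree $d\ge3$ and every real $q>2$, we locate each zero of a random regular graph near the transition to within $o(1/n)$, including a random displacement caused by short cycles. For large $q$ we determine the limiting distribution of zeroes in the whole complex plane for every locally tree-like sequence of regular graphs, with no assumption of randomness or expansion.

## 1. Introduction

Lee and Yang [1], and then Fisher [2], explained phase transitions through the complex zeroes of the partition function. For first order transitions on periodic lattices, Biskup *et al.* [3] proved that the zeroes arise from cancellation between the contributions of coexisting phases. Dolan *et al.* [4] applied this picture to random regular graphs. Equating the moduli of two saddle-point actions gave them a closed curve of Fisher zeroes for the $q>2$ Potts model on cubic graphs, and they observed that the Bethe lattice gives the same answer.

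That calculation is annealed, since the graphs are summed over before the zeroes are found. It also assumes that two particular saddles dominate at complex temperature. It therefore leaves open where the zeroes of any one graph lie.

Much is now known at real temperature. Galanis *et al.* [5] located the transition on random regular graphs for integer $q$. Bencs, Borbényi and Csikvári [6] found the free energy of all locally tree-like regular graphs for real $q\ge2$ by comparison with a two-state model. Bencs and Borbényi [7] used this comparison to obtain the local statistics and the giant cluster, but did not determine the relative weight of the coexisting phases. Helmuth, Jenssen and Perkins [8] had found that weight, and the finite-size corrections, for $d\ge5$ and $q\ge d^{Cd}$ by cluster expansions on expanders. They asked for an extension to all $q>2$. At complex temperature, recent work on random regular graphs establishes zero-free regions for antiferromagnets [9].

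In this paper we prove two results. Theorem 1 is a two-phase formula for a single random regular graph at complex temperature, with explicit amplitudes, for all $d\ge3$ and all real $q>2$. It locates the individual zeroes near the transition, and on the real axis it extends the finite-size scaling and coexistence laws of [8] to this whole range. Theorem 2 establishes the entire curve of [4], for large $q$, on arbitrary locally tree-like regular graphs. Such graphs can carry different phases in different places, so the expander methods of [8] do not apply. Nor are they covered by the extension of Pirogov–Sinai theory in [10], which treats one-ended graphs.

## 2. Potts model on the Bethe lattice

Let $G=(V,E)$ be a simple $d$-regular graph on $n$ vertices. With $w=e^\beta-1$, the partition function is
$$Z_G(w)=\sum_{A\subseteq E}q^{k(A)}w^{|A|}. \tag{1}$$
The edges of $A$ are *open*, and $k(A)$ counts the components, or *clusters*, of $(V,A)$. We write $s=q-1>1$ and $D=d-1$. The cycle rank of a graph is denoted by $b$, and a component is *cyclic* if $b\ge1$. The number of vertices in cyclic components of $A$ is $\operatorname{cyc}(A)$.

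Give each cluster the class $+$, with weight $1$, or the class $-$, with weight $s$. On a tree, the weight $s$ equals $s$ per vertex times $1/s$ per open edge. Making this replacement on all clusters gives the two-state model of [6]. Its vertex weights are $(1,s)$, and its edge weights are $N_{++}=1+w$, $N_{+-}=1$ and $N_{--}=1+w/s$. Its Bethe lattice recursion has the fixed-point equation
$$r=\frac{1+(s+w)r^D}{Y},\qquad Y=1+w+sr^D. \tag{2}$$
To a solution we attach the quantities
$$z=\frac{Y^{d/2}}{(1+sr^d)^{d/2-1}},\quad (\pi_+,\pi_-)=\frac{(1,sr^d)}{1+sr^d},\quad \lambda=\frac{1+w-1/r}{Y},\quad \kappa=\frac{wr^{d-2}}{Y}. \tag{3}$$
Equ. (2) gives $\lambda=(s+w-sr)r^{d-2}/Y$ and shows that the slope of the recursion is $D\lambda$. The disordered solution, phase $0$, is $r_0=1$. It has $z_0=q(1+w/q)^{d/2}$ and $\lambda_0=\kappa_0=w/(q+w)$.

For $w>0$ the two-state model is an Ising ferromagnet. Put
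$$B=\sqrt{N_{++}N_{--}},\quad t=\frac{B-1}{B+1},\quad e^{2h}=\frac1s\Big(\frac{N_{++}}{N_{--}}\Big)^{d/2},\quad r=\Big(\frac{N_{--}}{N_{++}}\Big)^{1/2}e^{-2x}.$$
Then (2) becomes $\tanh x=t\tanh(h+Dx)$, and $x$ has the sign of $\pi_+-\pi_-$. The field $h$ increases with $w$ and vanishes at
$$w_c=\frac{q-2}{(q-1)^{1-2/d}-1}-1 .$$

Phase $0$ always has $x<0$. For $w\ge w_c$ there is a unique solution with $x>0$, by concavity for $h>0$ and by symmetry and concavity for $h=0$. This is phase $1$, and it has $0<r_1<1$. We call phase $0$ *dominant* for $w\le w_c$ and phase $1$ *dominant* for $w\ge w_c$. In a dominant phase $x$ is not opposed to $h$, so strict concavity gives
$$0<\lambda<1/D. \tag{4}$$
In particular, the solution continues analytically to nearby complex $w$.

At $w_c$ the two phases are mirror images, with magnetizations $\pm(q-2)/q$. Hence $z_0=z_1$, $\lambda_0=\lambda_1$ and $r_1=s^{-2/d}$ there. Since $\partial_h\log z$ is the magnetization, the function $\Delta=\log(z_1/z_0)$ satisfies
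$$\Delta'(w_c)=\frac{2(q-2)}{q}\,h'(w_c)=\frac{d(q-2)^2}{2q(1+w_c)(q-1+w_c)}>0. \tag{5}$$

For $d=3$, a multiple of $(1,r,\dots,r)$ solves the saddle-point equations of [4] with coupling $c=1/(w+q-1)$. Its action $S$ obeys $z^2=[cw(q+w)]^3/(6S)$. Thus $|z_0|=|z_1|$ is their condition $|S_H|=|S_L|$.

Our main tool is an exact rewriting of (1) around either solution. It is a percolation version of the loop series [11], based on the familiar "copy or resample" description of a Markov chain on a tree. Split the edge weights as follows, calling some edges *links*.

| Classes of the ends | closed | open | closed link | open link |
|---|---|---|---|---|
| $++$ | $1$ | $1/r-1$ | $0$ | $1+w-1/r$ |
| $--$ | $r$ | $0$ | $1-r$ | $w$ |
| $+-$ | $1$ | $0$ | $0$ | $0$ |

A configuration $\omega$ consists of the classes, the open set $A$ and the link set $K$. Its weight $W(\omega)$ is the product of these entries, times $s$ for each $-$ cluster of $A$. The total weight is $Z_G$, and $K=A$ when $r=1$. The corresponding two-state weight is $W'=Ws^{-b_-}$, where $b_-$ is the total cycle rank of the $-$ clusters.

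Put $(m_+,m_-)=(1,r)$ and $u=Y/(1+sr^d)$. In the two-state model, equ. (2) shows that a non-link has total weight $u(1-\lambda)m_im_j$ and a link has total weight $u\lambda m_i^2/\pi_i$. Absorbing the factors $m_i$ into the vertices turns the vertex weights into $(1+sr^d)\pi_i$. A $-$ link is open with relative weight $\vartheta=\kappa/\lambda$. Restoring the factor $s^{b_-}$, we obtain
$$Z_G=z^n\,\mathbb E_\lambda\prod_{C}\Phi(C),\qquad \Phi(C)=\pi_+^{1-b(C)}+\pi_-^{1-b(C)}\,\mathbb E_\vartheta\, s^{b(A_C)}. \tag{6}$$
Here $K$ is bond percolation with parameter $\lambda$, the product runs over its components $C$, and $A_C$ is bond percolation on $C$ with parameter $\vartheta$. For complex $w$ the expectations denote the same finite sums.

A tree has $\Phi=1$, and its class has law $\pi$. A component with exactly one cycle, of length $\ell$, has
$$\Phi-1=1+(q-2)\vartheta^\ell. \tag{7}$$

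## 3. Potts model on a single thin random graph

Let $G$ be a uniformly random $d$-regular graph, with $N_\ell$ cycles of length $\ell$. Define
$$\mathcal A_a(w)=\prod_{\ell\ge3}\big(1+\lambda_a^\ell+(q-2)\kappa_a^\ell\big)^{N_\ell},\qquad a=0,1 .$$

**Theorem 1.** *Let $d\ge3$, $q>2$ and $w_*>0$. There is a disc centred at $w_*$, independent of $n$, on which*
$$Z_G(w)=\sum_{a\ \text{dominant at}\ w_*}q^a\,z_a(w)^n\,\mathcal A_a(w)\,\big(1+o(1)\big). \tag{8}$$
*Each $o(1)$ is analytic in $w$ and tends to zero uniformly on the disc, in probability.*

We use the following standard facts [12], where "whp" means with probability tending to one.

- The $N_\ell$ converge to independent Poisson variables with means $D^\ell/(2\ell)$, and $\mathbb E N_\ell=O(D^\ell)$ uniformly in $n$ and $\ell$.
- Whp no connected subgraph of any fixed size contains two cycles.
- For each $\varepsilon>0$ there is $\delta>0$ such that whp every set $U$ of at most $\delta n$ vertices spans at most $(1+\varepsilon)|U|$ edges.

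By the first fact, whp any family of disjoint cyclic subgraphs has $o(n)$ members.

### 3.1 Separating the phases

We first work at $w_*$, and write $z_*$ for the common value of the dominant $z_a$. Links are defined using $r_1$ if phase $1$ is dominant, and using $r_0$ otherwise. A set of configurations is *negligible* if whp its weight is at most $e^{-cn}z_*^n$ for some $c>0$. The weight is $W$ unless we say otherwise.

Let $V_+$ be the set of $+$ vertices. Put $\zeta=\pi_+(1-r_1^d)/2$, evaluated in phase $1$, if that phase is dominant, and $\zeta=1/2$ otherwise. Given a tolerance $\varepsilon$, a configuration has *type* $a$ if $|V_+|/n$ is within $\varepsilon$ of the value of $\pi_+$ in phase $a$ and the following holds.

- **Type 0.** All clusters have fewer than $\zeta n$ vertices, and $\operatorname{cyc}(A)\le\varepsilon n$.
- **Type 1.** The largest cluster has class $+$ and at least $\zeta n$ vertices. The other cyclic clusters cover at most $\varepsilon n$ vertices, and $\operatorname{cyc}(K)\le\varepsilon n$.

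The next lemma is close to results of [7], but we also need control of the links.

**Lemma 1.** *For every $\varepsilon>0$, the configurations that are not of a dominant type are negligible for $W'$.*

*Proof.* By Markov's inequality it suffices to bound their expected weight in the configuration model, which is simple with probability bounded away from zero.

Fix the frequencies of vertex classes and edge states. Stirling's formula gives expected weight $n^{O(1)}e^{nF}$, where $F$ is the Bethe functional. Its maxima are fixed points of (2), at which $F=\log z$ (see, for example, [5]). If $h\ne0$, reversing all spins shows that the magnetization of a maximum is not opposed to $h$, which selects the dominant solution. If $h=0$, the existence of a solution $x\neq0$ forces $Dt>1$. The solution $x=0$ is then not a maximum, because the second derivative in the magnetization is $(Dt-1)/(1+t)>0$. So frequencies outside any neighbourhood of the dominant solutions are negligible.

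Given the frequencies, half-edge states are arranged uniformly within each class and are paired uniformly. Near the solution of phase $a$, the following subgraphs are therefore configuration models whose degree distributions are close to binomial, except with exponentially small probability.

- Within either class, the links of phase $a$ have degree law $\mathrm{Bin}(d,\lambda)$. This is subcritical by (4).
- In phase $1$, the open $++$ edges have degree law $\mathrm{Bin}(d,p)$ with $p=w/Y$. Equ. (2) reads $r_1=1-p+pr_1^D$, so the branching process survives with probability $1-r_1^d>0$.

We apply Theorem 2 of Bollobás and Riordan [13]. It says that, for degree sequences sufficiently close to a law giving positive mass to degrees at least $3$, the following fractions are within any prescribed tolerance of their branching-process values except with exponentially small probability: the fraction of vertices in the largest component, and the fraction in components of any fixed size.

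Choose a size $L$ that captures almost all finite components of the branching processes. Cyclic components smaller than $L$ cover $o(n)$ vertices whp. Since all open $--$ edges are links, the stated properties follow. ∎

Define the events
$$E_0=\{\operatorname{cyc}(A)\le\delta n\},\qquad E_1=\{\operatorname{cyc}(K)\le\delta n\}.$$

**Lemma 2.** *For every sufficiently small $\delta>0$ there are $c>0$ and a disc about $w_*$ on which, whp,*
$$\Big|Z_G(w)-\sum_{a\ \mathrm{dominant}}q^aW(E_a)\Big|\le e^{-cn}z_*^n .$$

*Proof.* Let $H_0$ be the event that all clusters have fewer than $\zeta n$ vertices. Let $H_1$ be the event that $H_0$ fails and the largest cluster has class $+$, with ties broken by a fixed rule. A specified cluster has class $+$ with relative weight $1/q$. Hence, identically in $w$,
$$Z_G=W(H_0)+qW(H_1).$$
We show that $H_a\triangle E_a$ is negligible for dominant $a$, and that $H_a$ is negligible otherwise.

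For fixed $A$, the total $W'$-weight is $w^{|A|}\prod_C(1+s^{1-b(C)})$. Since there are $o(n)$ cyclic clusters, this is at least $e^{-o(n)}q^{k(A)}w^{|A|}$. Lemma 1 therefore transfers to $W$ for properties of $A$ alone. This disposes of $H_0\setminus E_0$ and of the non-dominant $H_a$.

It also shows, for any $\varepsilon>0$, that outside a negligible set the cyclic $-$ clusters of a configuration in $H_1$ cover at most $\varepsilon n$ vertices. There $W\le s^{d\varepsilon n}W'$. Take $\varepsilon$ small compared with the exponential rate in Lemma 1 for tolerance $\delta$. Then $H_1\setminus E_1$ is negligible.

For the reverse inclusions, consider percolation with parameter $\lambda<1/D$, with classes of law $\pi$ assigned independently to the components. It is exponentially unlikely that a component has $\zeta n$ vertices, or that $|V_+|/n$ differs from $\pi_+$ by a fixed $\varepsilon_0>0$. Indeed, for large $L$ the number of vertices in components of size at least $L$ has small mean, and it changes by at most $2L$ when an edge is switched. McDiarmid's inequality controls this number, and Hoeffding's inequality controls the classes of the smaller components.

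On $E_a$, the product in (6) is at most $e^{O(\delta)n}$, and cyclic components contain at most $\delta n$ vertices. For small $\delta$ it follows that $E_0\setminus H_0$ is negligible. It also follows that, on $E_1$, the fraction $|V_+|/n$ is within $2\varepsilon_0$ of its phase $1$ value outside a negligible set. Fix $\varepsilon_0$ so small that this is incompatible with type $0$ at tolerance $\varepsilon_0$. On $E_1$ we have $W\le s^{d\delta n}W'$, so Lemma 1 shows that $E_1\setminus H_1$ is negligible once $\delta$ is small.

Finally, $W(\omega)$ is a product of $O(n)$ factors from a fixed list of analytic functions. Those not identically zero are positive at $w_*$. Moving $w$ a distance $\eta$ thus increases $|W(\omega)|$ by a factor of at most $e^{O(\eta)n}$, and the bounds persist on a small disc. ∎

### 3.2 Summing over one phase

The last estimate is too crude for the main terms. For these we use the fact that the trees in (6) sum exactly to one, even at complex $w$.

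**Lemma 3.** *For dominant $a$, small $\delta$ and a small disc, $W(E_a)/z_a^n-\mathcal A_a\to0$ uniformly, in probability.*

*Proof.* We drop the index $a$ and put $\lambda_*=\lambda(w_*)$. Let $T$ be the size of the root's component in $\lambda_*$-percolation on the $d$-regular tree. By (4), we can choose $\theta>0$ such that
$$\xi=\lambda_*\,\mathbb E e^{2\theta T}<1/D .$$
For any constant $M$,
$$\mathbb E_{\lambda_*}\prod_{C\ \mathrm{cyclic}}\big(1+2Me^{2\theta|C|}\big)\le\Sigma:=\prod_{\ell\ge3}(1+2M\xi^\ell)^{N_\ell}, \tag{9}$$
where $|C|$ counts vertices. To see this, expand the product on the left and choose a cycle in each selected component. Given that these disjoint cycles lie in $K$, the total size of their components is dominated by a sum of independent copies of $T$, one for each cycle vertex. Since $D\xi<1$, the random variable $\Sigma$ is bounded in probability.

Whp every component with $|C|\le\delta n$ has $b(C)\le1+\varepsilon|C|$, where $\varepsilon\to0$ with $\delta$. Also $|\vartheta|+|1-\vartheta|\to1$ as the disc shrinks. We can therefore fix $M$, $\delta$ and the disc so that these components satisfy
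$$|\Phi(C)-1|\le Me^{\theta|C|/2}.$$

Let $F$ range over subgraphs with at most $\delta n$ vertices whose components are all cyclic, including the empty subgraph. Let $P_\lambda(F)$ be the percolation weight of the event that these are components of $K$. It involves only edges touching $F$, so on a small disc $|P_\lambda(F)|\le e^{\theta|F|/2}P_{\lambda_*}(F)$. Put
$$\Xi=\sum_FP_\lambda(F)\prod_{C\subseteq F}(\Phi(C)-1).$$
By (9), the sum of the moduli of these terms, each multiplied by $e^{\theta|F|}$, is at most $\Sigma$.

Writing $\Phi=1+(\Phi-1)$ in (6) expresses $W(E_a)/z^n$ as the same sum with the extra condition $\operatorname{cyc}\le\delta n$. On a disc of radius $\eta$, equ. (9) bounds the effect of removing this condition by $e^{O(\eta)n-\theta\delta n}\Sigma$. This tends to zero for small $\eta$.

Now fix $L\le L'$. Keep only those $F$ whose components each have at most $L'$ vertices and contain a cycle of length at most $L$. The discarded terms have $|F|>L$, so they total at most $e^{-\theta L}\Sigma$. Whp the short cycles are far apart and have only trees attached within distance $L'+1$. By (7), the retained sum is then
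$$\prod_{\ell\le L}\Big(1+\big(\lambda^\ell+(q-2)\kappa^\ell\big)p_{\ell,L'}\Big)^{N_\ell}.$$
Here $p_{\ell,L'}$ is the percolation weight of the event that a cycle of length $\ell$ and the trees growing from it have at most $L'$ vertices. As $L'\to\infty$ this series converges uniformly on the disc, by the exponential moment of $T$. Its sum is $1$ for real $w$, and hence for all $w$.

Finally, $|\lambda|,|\kappa|\le\xi$ on a small disc. The factors of $\mathcal A$ with $\ell>L$ therefore tend to $1$ in probability as $L\to\infty$. Letting $n$, $L'$ and $L$ tend to infinity in that order proves the lemma. ∎

On a small disc, each factor $1+\lambda^\ell+(q-2)\kappa^\ell$ has real part at least $1/2$ and equals $1+O(\xi^\ell)$. So $\log\mathcal A_a$ is analytic and uniformly bounded in probability. Also $|z_a(w)|\ge z_*e^{-O(\eta)}$, so the error in Lemma 2 can be absorbed into one of the main terms. This proves Theorem 1.

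## 4. Fisher zeroes near the transition

Every compact subset of $(0,\infty)\setminus\{w_c\}$ has a fixed complex neighbourhood that whp contains no zeroes, since (8) has a single term there.

Near $w_c$, put
$$X(w)=\log\frac{\mathcal A_1}{\mathcal A_0}=\sum_{\ell\ge3}N_\ell\log\frac{1+\lambda_1^\ell+(q-2)\kappa_1^\ell}{1+(q-1)\lambda_0^\ell}.$$
By (8), the zeroes are exactly the solutions of
$$\Delta(w)+\frac{\log q+X(w)+o(1)}{n}=\frac{(2k+1)\pi i}{n},\qquad k\in\mathbb Z. \tag{10}$$
By (5) and Cauchy's estimate, whp the derivative of the left side has positive real part on a smaller disc. The left side is therefore univalent there, which gives the following.

**Corollary.** *Whp all zeroes in a fixed neighbourhood of $w_c$ are simple. There is one for each solution $w_k^0$ of $n\Delta(w_k^0)=(2k+1)\pi i$ near $w_c$, and uniformly in $k$ it lies at*
$$w_k=w_k^0-\frac{\log q+X(w_k^0)}{n\,\Delta'(w_k^0)}+o(1/n). \tag{11}$$

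The points $w_k^0$ lie on the curve $|z_0|=|z_1|$, which crosses the real axis at a right angle. For fixed $k$,
$$n\Delta'(w_c)(w_k-w_c)\ \Longrightarrow\ (2k+1)\pi i-\log q-X_\infty ,$$
where $X_\infty$ is $X(w_c)$ with the $N_\ell$ replaced by their Poisson limits. At $w_c$ we have $\kappa_1<\lambda_1=\lambda_0$, so $X_\infty$ is negative and non-constant. The displacement thus varies from graph to graph on the same scale as the spacing of the zeroes.

The proof also shows that the probability of a giant cluster at $w_c$ converges in law to $qe^{X_\infty}/(1+qe^{X_\infty})$. This is the coexistence law of [8], now explicit and valid for all $q>2$ and $d\ge3$.

## 5. Potts model on locally tree-like graphs

A sequence of $d$-regular graphs with $n\to\infty$ is *locally tree-like* if the number of cycles of each fixed length is $o(n)$. Put $\rho=q^{2/d}$.

**Theorem 2.** *For each $d\ge3$ and all sufficiently large real $q$, the function $z_1^2$ continues analytically to $|w|>\rho/2$, and*
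$$\mathcal L=\{w:\ \rho/2<|w|<2\rho,\ |z_0(w)|=|z_1(w)|\}$$
*is an analytic Jordan curve through $w_c$ that surrounds the origin. For every locally tree-like sequence,*
$$\frac1n\log|Z_G(w)|\longrightarrow\begin{cases}\log|z_0(w)|&\text{inside }\mathcal L,\\ \log|z_1(w)|&\text{outside }\mathcal L,\end{cases}$$
*in $L^1_{\rm loc}(\mathbb C)$. The measure giving mass $1/n$ to each zero converges weakly to $\frac1{2\pi}|\mathrm d\arg(z_1/z_0)|$ on $\mathcal L$.*

We first construct the curve. For $|w|>\rho/2$ and $|wr|\le2$, the right side of (2) is $(1+o(1))/w$ uniformly as $q\to\infty$. Rouché's theorem gives a unique fixed point in this range. It is analytic in $w$, and it equals $r_1$ for real $w\ge w_c=\rho(1+o(1))$.

It follows that $z_1^2=w^d(1+o(1))$, and that $z_1^2/w^d$ is analytic at infinity with value $1$. For $|w|<2\rho$ we have $z_0^2=q^2(1+o(1))$. On the annulus, therefore,
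$$\psi:=(z_1^2/z_0^2)^{1/d}=(w/\rho)(1+o(1)).$$
So $\psi$ is univalent near $|w|=\rho$, and $\mathcal L=\{|\psi|=1\}$ is an analytic Jordan curve.

The main step is to prove, uniformly on the annulus, that
$$|Z_G(w)|\le e^{o(n)}\max(|z_0|,|z_1|)^n. \tag{12}$$
We use contours, in the tradition of large-$q$ Pirogov–Sinai theory [14]. The new difficulty is that even a very small contour can separate two different phases.

Fix an integer $L$, and let $R$ be the set of vertices on cycles of length at most $L$. Call a connected vertex set *big* if it has at least $L$ vertices or meets $R$, and *small* otherwise. Any family of disjoint big sets has at most $\nu=n/L+|R|$ members. A small set $U$ induces a tree and has $(d-2)|U|+2>|U|$ outside neighbours.

Below, $C$ denotes constants depending only on $d$, and $\varepsilon$ denotes quantities tending to zero as $q\to\infty$. We write $o_L(n)$ for a quantity whose ratio to $n$ tends to zero as first $n$, and then $L$, tends to infinity.

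### 5.1 Pure phases

Call a vertex *full* if all its edges are open, *empty* if none is, and *mixed* otherwise. In phase $0$ a vertex is *good* if it is empty. In phase $1$ it is good if it is full and of class $+$. The ground-state weights per vertex are $y_0=q$ and $y_1=w^{d/2}$.

A *polymer* is a small component $P$ of the set of vertices that are not good, together with the configuration on it. Polymers are compatible if they are disjoint and non-adjacent. Their weights relative to the ground state are at most $\varepsilon^{|P|}$ in modulus, as we now check.

In phase $0$ the weight is $(w/q)^j$, where $j\ge|P|/2$ counts the open edges.

In phase $1$ it is $s^jw^{-c}$, where $j$ counts the $-$ clusters and $c$ counts the closed edges. Suppose $j\ge1$ and the $-$ clusters contain $m$ vertices. They have $(d-2)m+2j$ boundary half-edges, and at most $j-1$ edges join two of them. Thus
$$c\ge(d-2)m+j\ge(d-1)j .$$
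For any $j$ we have $|P|\le m+2c\le3c$. The weight is therefore at most $(2q^{1/(d-1)-2/d})^c\le\varepsilon^{|P|}$.

The Kotecký–Preiss theorem [15] now applies for large $q$. The logarithm of the polymer partition function is a sum over connected collections of polymers. The terms whose support contains a given vertex have total modulus at most $1/4$, even after multiplication by the exponential of the size of the support.

Share each term equally among the vertices of its support, and let $g_a(v)$ be the total share of $v$. Let $g_a$ be the same quantity on the infinite tree, with polymers of all finite sizes. Then $g_a$ is analytic on the annulus and $|g_a|,|g_a(v)|\le1/4$. The partition function $\Xi_a(U)$ of the polymers contained in a set $U$ satisfies
$$\Big|\log\Xi_a(U)-\sum_{v\in U}g_a(v)\Big|\le|\partial U|,\qquad \sum_{v\in V}|g_a(v)-g_a|=o_L(n), \tag{13}$$
where $\partial U$ is the set of outside neighbours of $U$. The second estimate holds because, at distance more than $L$ from $R$, the terms with support smaller than $L/3$ agree with those on the tree.

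### 5.2 Contours

Suppose first that $q$ is an integer, and give each cluster one of $q$ colours. A *patch* is a component of the set of full vertices or of the set of empty vertices. Label each big full patch by its colour and each big empty patch by $0$. The components of the remaining vertices are *contours*. A contour is *trivial* if it is small and all its neighbours have the same label.

Let $\Gamma$ be the union of the non-trivial contours, and call the components of $G-\Gamma$ *regions*. Each region contains a big patch, and all its big patches have the same label. Hence $\Gamma$ is a *separator*, by which we mean that every region is big and every small component of $\Gamma$ touches at least two regions.

Fix $\Gamma$, the labels, and the configuration on $\Gamma$. Edges from $\Gamma$ to a region are open if the region is ordered and closed if it is disordered. The remaining sum factorizes over the regions. Taking class $+$ to be the colour of an ordered region, each region $\Lambda$ contributes its ground-state weight times a polymer sum $S(\Lambda)$ that does not depend on this colour.

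This polymer sum is constrained. Its polymers lie in the set $\Lambda^\circ$ of vertices of $\Lambda$ not adjacent to $\Gamma$. Call a small component of the good vertices of $\Lambda$ a *pocket*, and call a connected set *forbidden* if it is big or adjacent to $\Gamma$. The vertices of $\Lambda$ outside big patches are exactly those in polymers and pockets. The constraint is therefore that no component of their union is forbidden.

**Lemma 4.** *If $a(\Lambda)$ is the phase of the region $\Lambda$, then*
$$\prod_\Lambda|S(\Lambda)|\le C^{|\Gamma|}e^{o_L(n)}\prod_\Lambda|e^{g_{a(\Lambda)}}|^{|\Lambda|}.$$

*Proof.* For a set $\mathcal K$ of pockets, let $X(\mathcal K)$ be their union together with all adjacent polymers. Let $I(\mathcal K)$ be $1$ if no component of $X(\mathcal K)$ is forbidden, and $0$ otherwise. The indicator of the constraint equals
$$\sum_{\mathcal K}\hat I(\mathcal K),\qquad \hat I(\mathcal K)=\sum_{\mathcal K'\subseteq\mathcal K}(-1)^{|\mathcal K\setminus\mathcal K'|}I(\mathcal K').$$
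If some component of $X(\mathcal K)$ is not forbidden, a pocket in that component has no effect on any $I(\mathcal K')$, and so $\hat I(\mathcal K)=0$. In every case $|\hat I(\mathcal K)|\le2^{|X(\mathcal K)|}$.

Fix $\mathcal K$ and its adjacent polymers, with union $X$. The other polymers then form an unconstrained compatible family in $\Lambda^\circ\setminus(X\cup\partial X)$, to which (13) applies.

Let $e(\Lambda)$ count the edges from $\Lambda$ to $\Gamma$, and let $p$ count the polymer vertices in $X$. A pocket has more boundary edges than vertices, and these edges end in polymers of $X$ or in $\Gamma$. Hence $|X|\le(d+1)p+e(\Lambda)$. There are at most $C^{|X|}$ configurations on a given $X$, each of weight at most $\varepsilon^p$. For any constant $C_1$, and $q$ large enough, we obtain
$$|S(\Lambda)|\le(CC_1)^{e(\Lambda)}\exp\Big(\sum_{v\in\Lambda}\operatorname{Re}g_{a(\Lambda)}(v)\Big)\sum_XC_1^{-|X|},$$
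where the sum is over subsets of $\Lambda$ all of whose components are forbidden.

Choose $C_1=C_1(d)$ so that the sum of $(2/C_1)^{|X|}$ over connected sets containing a given vertex is at most $1$. The product over regions of the final sums is then at most $\exp(d|\Gamma|+|R|+2^{-L}n)$. Together with $\sum_\Lambda e(\Lambda)\le d|\Gamma|$ and (13), this proves the lemma. ∎

We next sum over the colours of the ordered regions. Regions joined by an open path through $\Gamma$ must agree, and no small component of $\Gamma$ may become trivial. By inclusion–exclusion, the number of such colourings is a signed sum of at most $2^{|\Gamma|}$ powers $q^j$ with $j\le\nu$. All other factors in the decomposition are also polynomials in $q$. The decomposition thus holds for real $q$, with a colour factor of modulus at most $2^{|\Gamma|}q^\nu$.

It remains to weigh $\Gamma$ itself. Assign half of the weight of each open edge to each of its ends. A region then has ground-state weight $|y_a|^{|\Lambda|}$ in modulus. If $k_\Gamma$ counts the clusters contained in $\Gamma$, then $\Gamma$ has weight at most
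$$C^{|\Gamma|}\,q^{|\Gamma|}\,q^{\,k_\Gamma+\sum_{v\in\Gamma}(\deg_A(v)/d-1)} .$$
The contributions to the last exponent are as follows.

- An isolated vertex contributes $0$.
- A small cluster inside $\Gamma$ with $m\ge2$ vertices contributes $-(1-2/d)(m-1)\le-m/6$.
- Big clusters contribute at most $\nu$ to $k_\Gamma$.
- Every other mixed vertex contributes at most $-1/d$, and every other full vertex contributes $0$.

The patches in $\Gamma$ are small and are surrounded by mixed vertices of $\Gamma$. So at least $|\Gamma|/(d+1)$ vertices of $\Gamma$ are mixed, and the weight of $\Gamma$ is at most $(\varepsilon q)^{|\Gamma|}q^\nu$.

Put $\mathcal M=\max_a|y_ae^{g_a}|$, so that $\mathcal M\ge q/e$. Summing over the at most $2^\nu$ choices of phases and the at most $2^{d|\Gamma|}$ edge configurations on $\Gamma$ gives
$$|Z_G(w)|\le e^{o_L(n)}\,\mathcal M^n\sum_{\text{separators }\Gamma}(C\varepsilon)^{|\Gamma|}. \tag{14}$$

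### 5.3 Counting separators

If the small components of $\Gamma$ could be placed freely, the sum in (14) would be exponentially large. The next lemma shows that they cannot. Its proof adapts the idea of enumerating sparse cuts through a low-dimensional eigenspace [16].

**Lemma 5.** *There are at most $C^ke^{o_L(n)}$ separators with $k$ vertices.*

*Proof.* Colour the regions randomly with $L$ colours. A small component of $\Gamma$ sees only one colour with probability at most $1/L$. We can therefore fix a colouring for which at most $n/L$ small components do so.

Define $f:V\to\mathbb R^L$ to be zero on $\Gamma$ and the $i$-th coordinate vector on regions of colour $i$. Then $\|f\|^2\le n$, and the Dirichlet form of $f$ is at most $dk$.

Let $\Pi$ be the projection onto the Laplacian eigenvalues below $\gamma=(d-2\sqrt D)/2>0$. By the Kesten–McKay law [17], $\Pi$ has rank $o(n)$. Moreover $\|f-\Pi f\|^2\le dk/\gamma$. The ball of radius $\sqrt n$ in $(\operatorname{range}\Pi)^L$ has a net of mesh $\sqrt{n/L}$ with $e^{o(n)}$ points.

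Choose the net point nearest to $\Pi f$. At each vertex, round it to the nearest of zero and the coordinate vectors, and call the result $\hat f$. The set $U=\{f\ne\hat f\}$ has at most $4(dk/\gamma+n/L)$ vertices. Hence
$$|\Gamma\cup U|\le m:=C(k+n/L).$$
Let $J$ be the set of ends of edges across which $\hat f$ changes. It is determined by the net point. Each such edge touches $\Gamma\cup U$, so $|J|\le(d+1)m$.

Suppose that a small component $X$ of $\Gamma\cup U$ avoids $J$. Then $\hat f$ is constant on $X\cup\partial X$, and it agrees with $f$ on $\partial X$. A vertex of $X\setminus\Gamma$ would lie in a region on which $f$ differs from this constant. That region could not leave $X$, which is impossible because regions are big. Thus $X$ is a small component of $\Gamma$ that sees only one colour.

Consequently, after adding at most $\nu+n/L$ vertices to $J$, every component of $\Gamma\cup U$ meets $J$. The net point and the added vertices can be chosen in $e^{o_L(n)}$ ways. Exploring outwards from $J$ specifies $\Gamma\cup U$ in at most $|J|+dm$ binary decisions. Its subset $\Gamma$ takes at most $m$ more. ∎

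### 5.4 The limiting locus

For large $q$, Lemma 5 bounds the sum in (14) by $e^{o_L(n)}$. Letting $L\to\infty$ gives $|Z_G|\le e^{o(n)}\mathcal M^n$, uniformly on the annulus.

For positive $w$, all weights are positive and $Z_G\ge y_a^n\Xi_a(V)$. By (13), therefore, $Z_G^{1/n}\to\mathcal M$. Since $|g_a|\le1/4$, phase $0$ attains $\mathcal M$ on a real interval near $\rho/2$, and phase $1$ attains it on an interval near $2\rho$. Comparing with Theorem 1, or with [6], gives $y_ae^{g_a}=z_a$ on these intervals. The identity theorem gives $y_a^2e^{2g_a}=z_a^2$ throughout the annulus, which proves (12).

Put $u_n=n^{-1}\log|Z_G|$. Inside $\mathcal L$, the function $u_n-\log|z_0|$ is subharmonic. It is at most $o(1)$ by (12) and the maximum principle, and it vanishes at $w=0$.

Outside $\mathcal L$, the function $u_n-\log|z_1|$ is subharmonic, including at infinity, and is again at most $o(1)$. Its value at infinity is $n^{-1}k(E)\log q\ge0$.

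By compactness of subharmonic functions [18] and the maximum principle, both differences tend to zero in $L^1_{\rm loc}$. The $u_n$ are locally uniformly bounded above and $\mathcal L$ has zero area, so the convergence also holds across $\mathcal L$.

Near $\mathcal L$ the limit is $\log|z_0|+\frac d2\log^+|\psi|$. Taking Laplacians gives the stated measure. Its mass is $d/2$, and $Z_G$ has degree $dn/2$, so no mass escapes to infinity. This proves Theorem 2.

## 6. Discussion

We have shown that the Potts locus of [4] describes individual graphs. On random regular graphs this holds near the transition for every $q>2$, and the short cycles determine the position of each zero. For large $q$ the complete curve is the limiting locus for all locally tree-like regular graphs, including bipartite, disconnected and poorly connected ones.

Some restriction on $q$ is needed in Theorem 2. Let $q\ge3$ be an integer and $d\ge2q$. On a bipartite graph, using disjoint sets of colours on the two sides gives $Z_G\ge\lfloor q^2/4\rfloor^{n/2}$ for $-1\le w\le0$. On a random regular graph, the first moment gives $Z_G\le e^{o(n)}z_0^n$ whp there, and $z_0(-1)\le q/e<\lfloor q^2/4\rfloor^{1/2}$. The two free energies therefore differ on an interval. We have not optimized the threshold in Theorem 2, nor determined the global quenched locus below it.

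We have also not treated the Ising cusp or the chromatic zeroes of [4]. At the Ising critical point $D\lambda=1$, so the link percolation is critical and the argument of Section 3 does not apply.

## References

1. C.N. Yang and T.D. Lee, Phys. Rev. **87** (1952) 404; T.D. Lee and C.N. Yang, *ibid.* 410.
2. M.E. Fisher, in *Lectures in Theoretical Physics* **VII C** (University of Colorado Press, 1965).
3. M. Biskup, C. Borgs, J.T. Chayes, L.J. Kleinwaks and R. Kotecký, Phys. Rev. Lett. **84** (2000) 4794; Commun. Math. Phys. **251** (2004) 79. M. Biskup, C. Borgs, J.T. Chayes and R. Kotecký, math-ph/0312041.
4. B.P. Dolan, W. Janke, D.A. Johnston and M. Stathakopoulos, *Thin Fisher zeroes*, cond-mat/0105317.
5. A. Galanis, D. Štefankovič, E. Vigoda and L. Yang, SIAM J. Comput. **45** (2016) 2004.
6. F. Bencs, M. Borbényi and P. Csikvári, *Random cluster model on regular graphs*, arXiv:2205.06565.
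7. F. Bencs and M. Borbényi, *Local weak limits of the random-cluster model*, arXiv:2612.19376.
8. T. Helmuth, M. Jenssen and W. Perkins, *Finite-size scaling, phase coexistence, and algorithms for the random cluster model on random graphs*, arXiv:2006.11580.
9. F. Bencs, B. Huang, D.Z. Lee, K. Liu and G. Regts, arXiv:2610.40598; Z. Chen, C. Wang and X. Zhang, arXiv:2610.40510.
10. S. Cannon, T. Helmuth and W. Perkins, *Pirogov–Sinai theory beyond lattices*, arXiv:2411.07809.
11. M. Chertkov and V.Y. Chernyak, J. Stat. Mech. (2006) P06009.
12. N.C. Wormald, *Models of random regular graphs*, in *Surveys in Combinatorics* (Cambridge, 1999); S. Hoory, N. Linial and A. Wigderson, Bull. Amer. Math. Soc. **43** (2006) 439.
13. B. Bollobás and O. Riordan, *An old approach to the giant component problem*, arXiv:1209.3691.
14. L. Laanait, A. Messager, S. Miracle-Solé, J. Ruiz and S. Shlosman, Commun. Math. Phys. **140** (1991) 81.
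15. R. Kotecký and D. Preiss, Commun. Math. Phys. **103** (1986) 491.
16. A. Kolla, Comput. Complexity **20** (2011) 177; S. Arora, B. Barak and D. Steurer, J. ACM **62** (2015) 42.
17. B.D. McKay, Linear Algebra Appl. **40** (1981) 203.
18. L. Hörmander, *Notions of Convexity* (Birkhäuser, 1994), Section 3.2.
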